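\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\Mb}{\overline M}
\newcommand{\Ah}{\widehat A}
\newcommand{\bo}{\widetilde\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Variable selection and estimation under minimal smoothness in semiparametric modeling of longitudinal/clustered data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study selection and estimation of the linear coefficients in additive partially linear models for longitudinal/clustered data. We replace least squares spline residuals by the residuals of a cyclic recursion over folds of the sample. The resulting criterion is a convex quadratic whose bias is governed by the product of two approximation errors. Let the nonparametric components have H\"older exponent $\alpha>0$, and let the additive projections of the linear covariates have exponent $\gamma\ge0$. We prove the oracle property when $\alpha+\gamma>1/2$, and show that otherwise no estimator is uniformly asymptotically normal at the root-$n$ rate. With $d_1$ linear covariates, $r$ of them active, we need $r\log d_1=o(n)$ and signals of larger order than $(\log d_1/n)^{1/2}$. A further restriction on $r$ arises only if $\alpha\le1/2$ and $r\gg\sqrt n$. The oracle estimator is computed exactly by a logarithmic number of weighted Lasso steps, and the knots do not depend on $\alpha$ or $\gamma$.
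\end{abstract}

\section{Introduction}

Additive partially linear models give the covariates of main interest a linear effect and adjust nonparametrically for the others; see H\"ardle, Liang and Gao \cite{HLG}. Their spline theory for repeated measurements was developed by Huang, Zhang and Zhou \cite{HZZ} and Cheng, Zhou and Huang \cite{CZH}, among others. We ask how much smoothness and sparsity are needed to select and estimate the linear part as well as if its support were known.

For clusters $i=1,\dots,n$ and observations $j=1,\dots,m_i$, the model is
\begin{equation}\label{model}
Y_{ij}=X_{ij}^\top\beta_0+\eta(Z_{ij})+\varepsilon_{ij},\qquad
\eta(z)=\eta_0+\sum_{l=1}^{d_2}\eta_l(z_l),
\end{equation}
with $X_{ij}\in\R^{d_1}$ and $Z_{ij}\in[0,1]^{d_2}$. The intercept is part of $\eta$. Let $S$ be the support of $\beta_0$ and $r\ge1$ its size. Two smoothness exponents matter: the exponent $\alpha$ of the $\eta_l$, and the exponent $\gamma$ of $\psi^*$, the weighted projection of $X$ on the additive functions of $Z$.

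Ma, Song and Wang \cite[Theorem 4]{MSW} proved the oracle property of Fan and Li \cite{FL} for a local minimizer of a penalized spline criterion. They take $d_1$ and $d_2$ fixed, the errors Gaussian, and $\alpha=\gamma\ge1$ an integer that determines the number of knots. Lian, Liang and Wang \cite{LLW} and Wang \emph{et al.} \cite{WXQL} treated diverging dimensions and general links. The normal limit in \cite{WXQL} requires $d_1=o(n^{1/5})$, $d_2=o(\log n)$ and $\alpha>2$. Green \emph{et al.} \cite{GLYZ} allow $d_1$ to grow like $\exp(n^{1/2})$ in partially linear single-index models. Young and Shah \cite{YS} estimate one coefficient from grouped data under a product condition on two \emph{estimation} errors, which at the usual nonparametric rates reads $\alpha\gamma>1/4$. High-dimensional results for independent observations include Xie and Huang \cite{XH}, Yu, Levine and Cheng \cite{YLC}, Zhu, Yu and Cheng \cite{ZYC}, and Han, Ren and Zhu \cite{HRZ}. The last paper gives $\ell_2$ rates for rough $\eta$ under a smooth design density.

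The weakest smoothness conditions have been obtained for a fixed number of parameters and i.i.d.\ data. Donald and Newey \cite{DN} reach $\alpha+\gamma>1/2$ with one nonparametric covariate, using the fact that $X-E(X\mid Z)$ has conditional mean zero. If $d_2>1$ or the working covariance is not diagonal, then $X-\psi^*(Z)$ is in general only orthogonal to additive functions, and their argument does not apply. Newey and Robins \cite{NR} reach the same threshold by cross-fitting, for particular functionals or bases. For general bases and an unknown design, the known route is through the empirical higher-order influence functions of Liu \emph{et al.} \cite{LMNR}, recently stabilized by Liu, Li, Gu and Liu \cite{LLGL}. These are $U$-statistics of growing order for a scalar functional.

We prove the oracle property in model \eqref{model} down to this threshold. The clusters need not be identically distributed, no smoothness of the design density is used, and $\log d_1$ may be almost of order $n$. To our knowledge, no earlier oracle result for \eqref{model} covers $\alpha\le1/2$, even in fixed dimension. In that range we modify the criterion of \cite{MSW}. For $\alpha>1/2$ our theorem also applies to their own criterion, and it then needs no smoothness of $\psi^*$ and only $r\log d_1=o(n)$.

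The modified criterion uses a periodic solution of an incremental least squares recursion. Such limit cycles and their energy identities are familiar in adaptive filtering (Luo \cite{Luo}; Hassibi, Sayed and Kailath \cite{HSK}). Unrolling the recursion gives a Neumann-type series in Gram matrices from different folds, which is the bias cancellation behind \cite{LMNR}. Our observation is that closing the cycle makes the residuals exactly orthogonal to the splines and the criterion convex, while each residual remains essentially out of sample. This gives exponential bounds that can be applied to all covariates at once.

Section 2 defines the estimators, and Section 3 states the asymptotic results and the lower bound. Section 4 concerns implementation, Section 5 lists what is left open, and the Appendix contains the proofs.

\section{Penalized spline estimation}

Let $Y_i,X_i,Z_i,\varepsilon_i$ collect the rows of cluster $i$; functions of $z$ act on $Z_i$ row by row. If $m_i$ is random, we regard it as part of $Z_i$. Let $V_i=V_i(X_i,Z_i)$ be a working covariance. Let $G_n$ be the space of additive splines of a fixed degree $q\ge0$ with equally spaced knots, constants included, and let $K$ be its dimension. Write $B_i$ for the $m_i\times K$ matrix of basis functions at $Z_i$, and $D_i=V_i^{-1/2}B_i$. Stack $V_i^{-1/2}Y_i$, $V_i^{-1/2}X_i$ and $D_i$ into $\Y$, $\X$ and $D$. We consider criteria
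\begin{equation}\label{Q}
Q(\beta)=\frac1{2\nu}(\Y-\X\beta)^\top M(\Y-\X\beta).
\end{equation}
The \emph{ordinary criterion}, used in \cite{MSW}, has $M=I-D(D^\top D)^{-1}D^\top$ and $\nu=n$.

For the \emph{cyclic criterion}, put $T=\lceil\log n\rceil$. Draw labels $\ell_1,\dots,\ell_n$ uniformly from $\{0,\dots,T\}$, independently of each other and of the data. Fold $b$ consists of the clusters with $\ell_i=b$. A subscript $(b)$ selects its rows, and $H_b=D_{(b)}^\top D_{(b)}$. Fold $0$ supplies only $H_0$ and is left out of the stacked arrays. Given a stacked vector $y$, solve
\begin{equation}\label{rec}
\theta_b=\theta_{b-1}+H_0^{-1}D_{(b)}^\top\bigl(y_{(b)}-D_{(b)}\theta_{b-1}\bigr),\quad b=1,\dots,T,
\qquad\theta_0=\theta_T,
\end{equation}
and define
\[
(My)_{(b)}=y_{(b)}-D_{(b)}\theta_{b-1},\qquad \nu=nT/(T+1).
\]
The proof of Lemma \ref{alg} shows that \eqref{rec} has a unique solution and that $Q$ is convex and nonnegative whenever
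\begin{equation}\label{check}
H_0\succ0\quad\text{and}\quad \tfrac12H_0\preceq H_b\preceq\tfrac32H_0,\qquad b=1,\dots,T.
\end{equation}
This will have probability tending to one. If it fails, or if a matrix to be inverted is singular, we set the estimators to zero.

We use penalties $p_\lambda$ with $p_\lambda(0)=0$ whose derivative is continuous and nonincreasing on $[0,\infty)$, and which satisfy, for a fixed $a>0$,
\begin{equation}\label{pen}
p_\lambda'(0)=\lambda,\qquad p_\lambda'(a\lambda/2)\ge\lambda/2,\qquad p_\lambda'(t)=0\ \text{ for }t\ge a\lambda .
\end{equation}
This covers SCAD \cite{FL}, the minimax concave penalty \cite{CHZ} and, after rescaling $\lambda$, the hard thresholding penalty used in \cite{MSW}. Put
\[
Q_{\mathcal P}(\beta)=Q(\beta)+\sum_{k=1}^{d_1}p_\lambda(|\beta_k|).
\]
Starting from $\widehat\beta^{(0)}=0$, the local linear approximation of Zou and Li \cite{ZL} takes any
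\begin{equation}\label{lla}
\widehat\beta^{(t)}\in\arg\min_\beta\Bigl\{Q(\beta)+\sum_{k=1}^{d_1}p'_\lambda\bigl(|\widehat\beta_k^{(t-1)}|\bigr)|\beta_k|\Bigr\}.
\end{equation}
The oracle estimator $\bo$ minimizes $Q$ among the vectors supported on $S$.

\section{Asymptotic properties of the estimators}

The laws of the clusters, $d_1,d_2,K$ and $\beta_0$ may all depend on $n$. Positive constants $c,C,\kappa$ do not, and $c,C$ may change from line to line. We write $|\cdot|$ for the Euclidean or spectral norm, and $\Lambda=\log(2d_1)$. A vector is $k$-sparse if it has at most $k$ nonzero entries.

\subsection{Assumptions}

For arrays $f=(f_i)$ and $g=(g_i)$ of random $m_i$-vectors, define
\[
\ip fg=n^{-1}\sum_{i=1}^nE(f_i^\top V_i^{-1}g_i),\qquad\|f\|^2=\ip ff .
\]
Let $\mathcal H$ be the closure of the additive functions of $Z$ with bounded measurable components. Let $\psi^*$ be the columnwise projection of $X$ on $\mathcal H$. Put $\widetilde X=X-\psi^*$, and let $A$ be the Gram matrix of its columns.

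\begin{itemize}
\item[(A1)] The clusters are independent and $1\le m_i\le C$. For all $g\in G_n$ and all $i$,
\[
\sup_zg(z)^2\le CK\|g\|^2,\qquad E|g(Z_i)|^2\le C\|g\|^2 .
\]
\item[(A2)] $E(\varepsilon_i\mid X_i,Z_i)=0$ and $E\{\exp(|\varepsilon_i|^2/C)\mid X_i,Z_i\}\le2$. The eigenvalues of $V_i$ and of $\Sigma_i=\mathrm{Var}(\varepsilon_i\mid X_i,Z_i)$ lie in $[c,C]$.
\item[(A3)] $A\succeq\kappa I$. For every $2r$-sparse unit vector $u$ there is a $g_u\in G_n$ such that, for all $i$,
\[
E\{\exp(|X_iu-g_u(Z_i)|^2/C)\mid Z_i\}\le2,\qquad \|\psi^*u-g_u\|\le\rho_\psi .
\]
\item[(A4)] There is an $\eta^\circ\in G_n$ with $\sup_z|\eta(z)-\eta^\circ(z)|\le\rho_\eta$.
\item[(A5)] $K\log^2n=o(n)$ and $r\Lambda=o(n)$. For the ordinary criterion, $\sqrt n\rho_\eta\to0$. For the cyclic criterion,
\[
\sqrt n\,\rho_\eta\rho_\psi\to0,\qquad\rho_\eta(1+r/\sqrt n)\log^3n\to0 .
\]
\end{itemize}

The first bound in (A3) implies $\|\psi^*u-g_u\|\le\|Xu-g_u\|\le C$. We may therefore assume $\rho_\psi\le C$, and also $\rho_\eta>0$. We do not require $\rho_\psi\to0$. Unlike \cite{LLGL}, we do not assume that the spline projection is bounded in supremum norm. Primitive conditions are given in Corollary \ref{cor}.

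\subsection{Asymptotic properties for the unpenalized estimators}

Define
\[
\Gamma=n^{-1}\sum_{i=1}^nE(\widetilde X_i^\top V_i^{-1}\Sigma_iV_i^{-1}\widetilde X_i),\qquad
\Omega=A_{SS}^{-1}\Gamma_{SS}A_{SS}^{-1}.
\]
Let $X^*$ be the residual of $X$ after projection on $G_n$ with respect to $\ip\cdot\cdot$. Define $A^*,\Gamma^*,\Omega^*$ in the same way from $X^*$. The first theorem gives the limit law when the support is known.

\begin{theorem}\label{normal}
Assume \textup{(A1)--(A5)}. For either criterion and any deterministic unit vectors $u\in\R^r$, the numbers $\sigma_n^2=u^\top\Omega^*u$ are bounded away from $0$ and $\infty$, and
\[
\sqrt n\,\sigma_n^{-1}u^\top(\bo_S-\beta_{0S})\ \xrightarrow{d}\ N(0,1).
\]
If also $\sup_{|v|=1}\|(X^*_S-\widetilde X_S)v\|\to0$, then $|\Omega^*-\Omega|\to0$.
\end{theorem}

\begin{remark}
The last condition holds if $\rho_\psi\to0$. It also holds if the clusters are i.i.d.\ from a fixed law and the number of knots diverges, because splines are dense in $\mathcal H$. When $V_i=\Sigma_i$, we have $\Omega=A_{SS}^{-1}$, which in fixed dimension is the efficiency bound of \cite{HZZ,CZH}.
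\end{remark}

\subsection{Sampling properties for the penalized estimators}

Our main result shows that the penalized estimator coincides with $\bo$.

\begin{theorem}\label{oracle}
Assume \textup{(A1)--(A5)} and \eqref{pen}, and suppose that
\begin{equation}\label{signal}
\lambda\sqrt{n/\Lambda}\to\infty,\qquad\min_{k\in S}|\beta_{0k}|\ge3a\lambda .
\end{equation}
For either criterion, the following hold with probability tending to one.
\begin{itemize}
\item[\textup{(i)}] $\bo$ has support $S$ and is a strict local minimizer of $Q_{\mathcal P}$.
\item[\textup{(ii)}] If $a\ge8/\kappa$, then $\widehat\beta^{(t)}=\bo$ for every $t>1+\log_4r$.
\end{itemize}
Hence these estimators select exactly $S$ with probability tending to one and have the limit law of Theorem \ref{normal}.
\end{theorem}

For $0<s\le1$, the H\"older norm of order $s$ is $\sup|\phi|+\sup_{z\ne z'}|\phi(z)-\phi(z')|/|z-z'|^s$. Smoother functions are covered by $s=1$.

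\begin{corollary}\label{cor}
Let $d_2$ be fixed, $0<\alpha\le1$ and $0\le\gamma\le1$. Suppose that the clusters are independent and of bounded size, that each $Z_{ij}$ has, given $m_i$, a density between $c$ and $C$ on $[0,1]^{d_2}$, and that \textup{(A2)} holds and $A\succeq\kappa I$. Suppose that the $\eta_l$ have H\"older norms of order $\alpha$ at most $L$. For each $2r$-sparse unit vector $u$, suppose that
\[
E\{\exp(|X_iu|^2/C)\mid Z_i\}\le2
\]
and, if $\gamma>0$, that the components of $\psi^*u$ have H\"older norms of order $\gamma$ at most $L$. Take $K\asymp n/\log^3n$, and let $r\Lambda=o(n)$. Then \textup{(A1)--(A5)} hold in each of the following cases.
\begin{itemize}
\item[\textup{(i)}] $\alpha>1/2$, for either criterion.
\item[\textup{(ii)}] $\alpha+\gamma>1/2$ and $r=O(n^{1/2+\alpha-\epsilon})$ for some $\epsilon>0$, for the cyclic criterion.
\end{itemize}
\end{corollary}

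The theorems apply along arbitrary sequences of laws. Their conclusions are therefore uniform over the laws that satisfy these conditions with given constants, together with \eqref{signal} in the case of Theorem \ref{oracle}.

\begin{remark}
In the setting of \cite{MSW}, $d_1$ is fixed and $X$ is bounded, so we may take $g_u=0$. Condition (A1) and the bound on $A$ correspond to their Lemmas A.2 and A.7, and their knots give $\sqrt n\rho_\eta\to0$ and $K\log^2n=o(n)$. With $\lambda\to0$ and $\sqrt n\lambda\to\infty$, Theorem \ref{oracle}(i) thus recovers their oracle property for the slopes. In high dimensions, the signal strength in \eqref{signal} exceeds by an arbitrarily slowly diverging factor the order needed for support recovery in the Gaussian linear model (Wainwright \cite{W}).
\end{remark}

\begin{remark}
The number of additive components may grow polynomially. Suppose that $E|g(Z_i)|^2$ is uniformly comparable to $\int g^2$ for additive $g$, and that the \emph{sums} of the H\"older norms in Corollary \ref{cor} are bounded. Its proof then gives (A1), $\rho_\eta\le C(d_2/K)^\alpha$ and $\rho_\psi\le C(d_2/K)^\gamma$. For $r\le\sqrt n$, the cyclic criterion therefore allows $d_2=O(n^\iota)$ with any $\iota<1-1/(2\alpha+2\gamma)$.
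\end{remark}

\subsection{Sharpness of the smoothness condition}

The condition $\alpha+\gamma>1/2$ is necessary in the simplest submodel, even if $S$ is known. Fix $L>0$. Let $\mathcal P(\alpha,\gamma)$ consist of the i.i.d.\ models with $m_i=d_1=d_2=V_i=1$ in which $Z$ is uniform, $X\in\{-1,1\}$, $|\psi^*|\le1/2$, $\beta_0\in[1,2]$, and $\varepsilon\sim N(0,1)$ is independent of $(X,Z)$. We require that $\eta$ and $\psi^*=E(X\mid Z)$ have H\"older norms of orders $\alpha$ and $\gamma$ at most $L$; for $\gamma=0$ this requirement on $\psi^*$ is void.

\begin{theorem}\label{lower}
Let $\alpha>0$, $\gamma\ge0$ and $\alpha+\gamma\le1/2$. There is no estimator $\widehat\beta$ such that $\sqrt n(\widehat\beta-\beta_0)/\sigma_{n,P}$ converges to $N(0,1)$ uniformly over $P\in\mathcal P(\alpha,\gamma)$, for some numbers $0<\sigma_{n,P}\le\bar\sigma<\infty$. If $\alpha+\gamma<1/2$, then for every $t>0$,
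\[
\liminf_{n\to\infty}\ \inf_{\widehat\beta}\ \sup_{P\in\mathcal P(\alpha,\gamma)}P\bigl(\sqrt n|\widehat\beta-\beta_0|\ge t/2\bigr)\ge\tfrac12 .
\]
\end{theorem}

The threshold and the mixture method come from Robins \emph{et al.} \cite{RTLV}, who treat functionals in nonparametric models. We give a proof because here both hypotheses must obey the restriction \eqref{model} and the boundary case is included.

\section{Implementation}

Under \eqref{check}, one pass through \eqref{rec} is an affine map of $\theta_0$ that contracts by a factor of at most $2^{-T}$. Its fixed point is found by repeated passes or by solving a $K\times K$ linear system. Doing this for $\Y$ and for the columns of $\X$ gives $Q$ explicitly. Each step of \eqref{lla} is then a convex weighted Lasso problem. With $\Mb=(M+M^\top)/2$, the Hessian of $Q$ is
\[
\Ah=\nu^{-1}\X^\top\Mb\X .
\]
If $V_i=\Sigma_i$, Lemma \ref{score}(a) shows that $u^\top\Ah_{SS}^{-1}u$ is consistent for $\sigma_n^2$.

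The working covariance may be estimated from an independent sample. Suppose that $\widehat V_i$ obeys the eigenvalue bounds in (A2) and that $\sup_i|\widehat V_i-V_i|\le\epsilon_n$. Inner products then change by at most $C\epsilon_n\|f\|\|g\|$. Since
\[
\|\psi^*u-g_u\|=\sup\{\ip{Xu-g_u}g:g\in\mathcal H,\ \|g\|\le1\},
\]
conditions (A1)--(A4) persist with adjusted constants and with $\rho_\psi+C\epsilon_n$ in place of $\rho_\psi$. Theorems \ref{normal} and \ref{oracle} therefore apply conditionally on that sample, with $\sigma_n$ computed from $\widehat V_i$, provided $\sqrt n\rho_\eta\epsilon_n\to0$. In Corollary \ref{cor}(i), this places no restriction on the rate $\epsilon_n$.

\section{Discussion}

For fixed $d_2$, Corollary \ref{cor} and Theorem \ref{lower} show that a uniform oracle property is attainable exactly when $\alpha+\gamma>1/2$, under the stated sparsity and signal conditions. One choice of knots serves the whole range.

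Several questions remain. We have not shown that the restriction on $r$ in Corollary \ref{cor}(ii) is necessary, nor determined the exact range in which the ordinary criterion is valid. Our results concern the identity link, bounded cluster sizes and the linear coefficients only. They are asymptotic, and the finite-sample behavior of the cyclic criterion has not been studied.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $n$ is large. Cluster vectors such as $X_iu$, $\varepsilon_i$ and $g(Z_i)$ are understood to be premultiplied by $V_i^{-1/2}$. By (A2), this changes their lengths by bounded factors. Neither $M$ nor \eqref{check} depends on the basis of $G_n$, so we choose it with $n^{-1}\sum_iED_i^\top D_i=I$. Then (A1) gives
\[
|D_i|^2\le CK,\qquad E|D_iw|^2\le C|w|^2 .
\]
For the ordinary criterion we also draw labels, for the analysis only. Let $\mathcal B$ be the set of folds in the stacked arrays, that is, $\{0,\dots,T\}$ or $\{1,\dots,T\}$. Put
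\[
N=\frac n{T+1},\qquad\delta=\Bigl(\frac{K\log^2n}n\Bigr)^{1/2},\qquad\Delta_b=\frac{H_b}N-I,\qquad
\mathcal E=\Bigl\{\max_{0\le b\le T}|\Delta_b|\le C_0\delta\Bigr\}.
\]
Thus $\nu=N\,\#\mathcal B$ and $\delta\to0$.

The matrix Chernoff inequality \cite[Theorem 1.1]{Tr} states that independent $K\times K$ matrices $0\preceq W_i\preceq RI$ with $\sum_iEW_i=NI$ satisfy
\[
P\Bigl(\Bigl|\sum_iW_i-NI\Bigr|>tN\Bigr)\le2K\exp\{-t^2N/(3R)\},\qquad0<t<1 .
\]
Taking $W_i=1\{\ell_i=b\}D_i^\top D_i$ and $C_0$ large gives $P(\mathcal E)\to1$. The event $\mathcal E$ implies \eqref{check}. We say that a bound holds \emph{at level $x$} if the probability that $\mathcal E$ occurs and the bound fails is at most $Ce^{-x}$.

We also use the standard Hoeffding, Bernstein and bounded differences inequalities, and the following fact about nets \cite[Chapters 2 and 4]{V}. The unit sphere of $\R^k$ has a $1/4$-net of size at most $9^k$, and the norm of a linear or bilinear form is at most twice its maximum over such nets.

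\subsection{Preliminary lemmas}

\begin{lemma}\label{alg}
On $\mathcal E$, both criteria satisfy $MD=0$, $D^\top M=0$ and $0\preceq\Mb\preceq4I$. Moreover, $M=I-\mathbf DW\mathbf D^\top$, where $\mathbf D=\mathrm{diag}(D_{(b)}:b\in\mathcal B)$ and $|W|\le C/N$.
\end{lemma}

\begin{proof}
For the ordinary criterion, $M$ is the orthogonal projection on the complement of the range of $D$. Every block of $W$ equals $(D^\top D)^{-1}$, so $|W|\le2(T+1)/n$.

For the cyclic criterion, write \eqref{rec} as
\begin{equation}\label{rec2}
\theta_b=F_b\theta_{b-1}+H_0^{-1}D_{(b)}^\top y_{(b)},\qquad F_b=I-H_0^{-1}H_b .
\end{equation}
Under \eqref{check}, each $F_b$ contracts the norm $(\theta^\top H_0\theta)^{1/2}$ by at least one half, so the periodic solution is unique. If $y=D\theta$, it is $\theta_b\equiv\theta$; hence $MD=0$. For $e=My$,
\[
D^\top e=\sum_bH_0(\theta_b-\theta_{b-1})=0 .
\]
Periodicity also gives
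\begin{align*}
y^\top e&=|e|^2+\sum_b\theta_{b-1}^\top H_0(\theta_b-\theta_{b-1})
=|e|^2-\frac12\sum_b(\theta_b-\theta_{b-1})^\top H_0(\theta_b-\theta_{b-1})\\
&=|e|^2-\frac12\sum_be_{(b)}^\top D_{(b)}H_0^{-1}D_{(b)}^\top e_{(b)}\ \ge\ \frac14|e|^2,
\end{align*}
where the last step uses $H_b\preceq\frac32H_0$. Thus $\Mb\succeq0$ and $|My|\le4|y|$. On $\mathcal E$ we have $|F_b|\le C\delta\le1/2$ and $|H_0^{-1}|\le2/N$. So \eqref{rec2} yields
\[
\Bigl(\sum_{b=1}^T|\theta_b|^2\Bigr)^{1/2}\le4N^{-1}|\mathbf D^\top y| .
\]
This is the bound on the linear map $W:\mathbf D^\top y\mapsto(\theta_0,\dots,\theta_{T-1})$.
\end{proof}

The next lemma is a conditional form of a self-normalized inequality of Bercu and Touati \cite{BT}.

\begin{lemma}\label{self}
Let $(U_i,\mathcal F_i)$, consisting of a real random variable and a $\sigma$-field, be independent over $i$. Let $s_i\ge0$ be $\mathcal F_i$-measurable and square integrable, with $E\{\exp(U_i^2/s_i^2)\mid\mathcal F_i\}\le2$ on $\{s_i>0\}$ and $U_i=0$ on $\{s_i=0\}$. Then, for $v,x>0$,
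\[
P\Bigl(\Bigl|\sum_i(U_i-EU_i)\Bigr|>C\sqrt{vx},\ \ \sum_i(s_i^2+Es_i^2)\le v\Bigr)\le2e^{-x}.
\]
\end{lemma}

\begin{proof}
Put $\bar U_i=E(U_i\mid\mathcal F_i)$ and $w_i=\bar U_i-EU_i$. Then $|\bar U_i|\le s_i$ and
\[
E\{e^{t(U_i-\bar U_i)}\mid\mathcal F_i\}\le e^{Ct^2s_i^2},\qquad t\in\R .
\]
The inequality $e^{z-z^2/2}\le1+z+z^2/2$, valid for all real $z$, gives $Ee^{tw_i-t^2w_i^2/2}\le e^{t^2Ew_i^2/2}$. Since $w_i^2+Ew_i^2\le3(s_i^2+Es_i^2)$, we obtain
\[
E\exp\{t(U_i-EU_i)-C't^2(s_i^2+Es_i^2)\}\le1 .
\]
Multiply over $i$ and apply Markov's inequality with $t=\pm\sqrt{x/v}$.
\end{proof}

Call $f=(f_i)$ \emph{admissible} if $f_i$ is a function of $(X_i,Z_i)$ and $E\{\exp(|f_i|^2/C)\mid Z_i\}\le2$. For such an $f$, put
\[
\mu_i=ED_i^\top f_i,\qquad\pi_f=n^{-1}\sum_i\mu_i,\qquad f^*=f-D\pi_f .
\]
Then $|\mu_i|\le C$, $|\pi_f|\le C$, and $f^*$ is the residual of $f$ after population projection on $G_n$. Define
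\[
\zeta_b(f)=N^{-1}D_{(b)}^\top f_{(b)}-\pi_f,\qquad
\xi_b(f)=N^{-1}D_{(b)}^\top f^*_{(b)}=\zeta_b(f)-\Delta_b\pi_f .
\]

\begin{lemma}\label{fold}
For admissible $f$ and $x\ge1$, each of the following holds at level $x$.
\begin{itemize}
\item[\textup{(a)}] For fixed $w_0,\dots,w_T\in\R^K$, $\ |\sum_bw_b^\top\zeta_b(f)|\le C(x/N)^{1/2}(\sum_b|w_b|^2)^{1/2}$.
\item[\textup{(b)}] $\sum_b|\zeta_b(f)|^2\le C(\delta^2+x/N)$.
\item[\textup{(c)}] If $w$ is a function of the labels and of the clusters outside fold $b$, then $|w^\top\zeta_b(f)|\le CT|w|(x/n)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{self} with $U_i=w_{\ell_i}^\top D_i^\top f_i$, $\mathcal F_i=\sigma(\ell_i,Z_i)$ and $s_i=C|B_iw_{\ell_i}|$. We have $\sum_i(U_i-EU_i)=N\sum_bw_b^\top\zeta_b(f)$. Since $|B_iw|\le C|D_iw|$, on $\mathcal E$ we have $\sum_i(s_i^2+Es_i^2)\le CN\sum_b|w_b|^2$.

(b) Use (a) at level $x+3(T+1)K$ on a net in $\R^{(T+1)K}$, and note that $(T+1)K/N\le C\delta^2$.

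(c) Write
\[
Nw^\top\zeta_b(f)=\sum_{i:\ell_i=b}w^\top(D_i^\top f_i-\mu_i)+w^\top\sum_{i=1}^n\bigl(1\{\ell_i=b\}-N/n\bigr)\mu_i .
\]
Condition on the labels and on the clusters outside fold $b$. Lemma \ref{self}, with $s_i=C|B_iw|$ and $v=Cn|w|^2$, bounds the first sum by $C|w|\sqrt{nx}$ at level $x$. The norm of the second sum has expectation at most $C\sqrt N$, and it changes by at most $C$ if one label is changed. By the bounded differences inequality it is at most $C\sqrt{nx}$ at level $x$. Divide by $N$.
\end{proof}

Part (b) of the next lemma is where the cyclic structure is used. The factor $\delta$ in part (a) is there multiplied by $|\pi_f||\pi_g|$.

\begin{lemma}\label{bil}
Let $f$ and $g$ be admissible.
\begin{itemize}
\item[\textup{(a)}] For either criterion and $1\le x\le n$, at level $x$,
\[
|\nu^{-1}f^\top Mg-\ip{f^*}{g^*}|\le C(\delta+\sqrt{x/n}),\qquad|\Mb f-f^*|^2\le C(n\delta^2+x).
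\]
\item[\textup{(b)}] For the cyclic criterion and $\log n\le x\le n$, at level $x$,
\[
|\nu^{-1}f^\top Mg-\ip{f^*}{g^*}|\le C\bigl(\delta|\pi_f||\pi_g|+T^{3/2}\sqrt{x/n}\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{alg}, $f^\top Mg=f^{*\top}Mg^*$ and $\Mb f=\Mb f^*$. First expand
\[
f^{*\top}g^*=f^\top g-\pi_f^\top D^\top g-\pi_g^\top D^\top f+\pi_f^\top D^\top D\pi_g .
\]
The variables $1\{\ell_i\in\mathcal B\}f_i^\top g_i$ are independent and uniformly sub-exponential. By Bernstein's inequality, $f^\top g$ is within $C\sqrt{nx}$ of $\nu\ip fg$ at level $x$. By Lemma \ref{fold}(a), each of $\pi_f^\top D^\top g$ and $\pi_g^\top D^\top f$ is within $C\sqrt{nx}$ of $\nu\pi_f^\top\pi_g$. On $\mathcal E$, the last term is within $C\nu\delta|\pi_f||\pi_g|$ of $\nu\pi_f^\top\pi_g$. As $\ip{f^*}{g^*}=\ip fg-\pi_f^\top\pi_g$, at level $x$,
\begin{equation}\label{diag}
|\nu^{-1}f^{*\top}g^*-\ip{f^*}{g^*}|\le C\bigl(\delta|\pi_f||\pi_g|+\sqrt{x/n}\bigr).
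\end{equation}

(a) Lemma \ref{fold}(b) gives, at level $x$,
\[
|\mathbf D^\top f^*|^2=N^2\sum_{b\in\mathcal B}|\xi_b(f)|^2\le CN(n\delta^2+x),
\]
and likewise for $g$. Both claims follow from \eqref{diag} and $M=I-\mathbf DW\mathbf D^\top$, because $|W|\le C/N$ and $|\mathbf D|^2\le2N$.

(b) Let $(\theta_b)$ solve \eqref{rec} for $y=g^*$. Then
\begin{equation}\label{off}
\nu^{-1}f^{*\top}Mg^*=\nu^{-1}f^{*\top}g^*-\frac1T\sum_{b=1}^T\xi_b(f)^\top\theta_{b-1}.
\end{equation}
Read the indices of $F$, $\xi$ and $\theta$ cyclically in $\{1,\dots,T\}$. Iterating \eqref{rec2} $T-1$ times gives
\[
\theta_{b-1}=\sum_{j=1}^{T-1}\Psi_{bj}\,\xi_{b-j}(g)+F_{b-1}\cdots F_{b-T+1}\theta_b,\qquad
\Psi_{bj}=F_{b-1}\cdots F_{b-j+1}NH_0^{-1}.
\]
Here the product of the $F$'s is empty for $j=1$, and we set $\Psi_{bj}=0$ if $H_0$ is singular. On $\mathcal E$, $|\Psi_{bj}|\le2^{2-j}$.

By Lemma \ref{fold}(b) and \eqref{rec2}, at level $x$ all of $|\xi_b(f)|$, $|\xi_b(g)|$ and $|\theta_b|$ are at most $C(\delta+\sqrt{x/N})\le C\sqrt T$. The last term in the expansion of $\theta_{b-1}$ therefore contributes at most $CT(C\delta)^{T-1}\le CT/n$ to \eqref{off}.

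Now fix $b$ and $j\le T-1$, and let $b'=b-j$, so that $b'\ne b$. The matrix $\Psi=\Psi_{bj}$ involves neither fold $b$ nor fold $b'$. Write
\[
\xi_b(f)^\top\Psi\xi_{b'}(g)
=\zeta_b(f)^\top\Psi\xi_{b'}(g)-\pi_f^\top\Delta_b\Psi\zeta_{b'}(g)+\pi_f^\top\Delta_b\Psi\Delta_{b'}\pi_g .
\]
Apply Lemma \ref{fold}(c) to the first term with fold $b$ and $w=\Psi\xi_{b'}(g)$. Apply it to the second with fold $b'$ and $w=\Psi^\top\Delta_b\pi_f$. The third is bounded directly on $\mathcal E$. We use level $2x$, which absorbs the union bound over the at most $T^2\le e^x$ pairs $(b,j)$. Simultaneously for all pairs, at level $x$,
\[
|\xi_b(f)^\top\Psi_{bj}\xi_{b-j}(g)|\le C2^{-j}\bigl(T^{3/2}\sqrt{x/n}+\delta^2|\pi_f||\pi_g|\bigr).
\]
Sum over $j$, average over $b$, and use \eqref{diag} and \eqref{off}.
\end{proof}

Put $s^\varepsilon=\nu^{-1}\X^\top\Mb\varepsilon$ and $s^\eta=\nu^{-1}\X^\top\Mb(\eta-\eta^\circ)$, and let $s=s^\varepsilon+s^\eta$. Since $\Mb D=0$,
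\[
\nabla Q(\beta)=\Ah(\beta-\beta_0)-s,\qquad\bo_S-\beta_{0S}=\Ah_{SS}^{-1}s_S .
\]
Vectors in $\R^S$ are padded with zeros when needed.

\begin{lemma}\label{score}
Under \textup{(A1)--(A5)}, for either criterion:
\begin{itemize}
\item[\textup{(a)}] $\varpi_n=\sup|u^\top(\Ah-A^*)v|=o_P(1)$, the supremum being over $r$-sparse unit vectors $u,v$;
\item[\textup{(b)}] $u^\top\Ah_{SS}^{-1}s_S^\eta=o_P(n^{-1/2})$ for any deterministic unit vectors $u\in\R^S$;
\item[\textup{(c)}] $|\bo-\beta_0|_\infty+|\nabla Q(\bo)|_\infty=O_P(\sqrt{\Lambda/n})$.
\end{itemize}
\end{lemma}

\begin{proof}
For a $2r$-sparse unit vector $u$, the array $f_u=Xu-g_u$ is admissible, $f_u^*=X^*u$, and $\Mb f_u=\Mb\X u$. Because $\widetilde Xu$ is orthogonal to $\mathcal H\supset G_n$,
\begin{equation}\label{pop}
|\pi_{f_u}|\le\rho_\psi,\qquad\|(X^*-\widetilde X)u\|\le\rho_\psi,\qquad u^\top A^*u\le C,\qquad A^*\succeq A\succeq\kappa I .
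\end{equation}

For (a), apply Lemma \ref{bil}(a) with $x=(nr\Lambda)^{1/2}$ to nets on all supports of size $r$. There are at most $e^{Cr\Lambda}$ pairs of net points, while $x/(r\Lambda)\to\infty$ and $x/n\to0$. This proves (a). In particular, with probability tending to one, the eigenvalues of $\Ah_{SS}$ lie in $[\kappa/2,C]$ and $\max_k\Ah_{kk}\le C$. We work on this event.

Let $e_k$ be the $k$th coordinate vector, and define
\[
\widehat v_k=\Ah_{SS}^{-1}e_k\quad(k\in S),\qquad\widehat v_k=e_k-\Ah_{SS}^{-1}\Ah_{Sk}\quad(k\notin S).
\]
Then $\widehat v_k^\top s$ equals $\bo_k-\beta_{0k}$ for $k\in S$ and $-\nabla_kQ(\bo)$ for $k\notin S$. The remaining coordinates of $\bo-\beta_0$ and $\nabla Q(\bo)$ vanish. In both cases $\widehat v_k^\top\Ah\widehat v_k\le C$. Since $\Mb^2\preceq4\Mb$,
\begin{equation}\label{weights}
|\nu^{-1}\Mb\X\widehat v_k|^2\le4\nu^{-1}\widehat v_k^\top\Ah\widehat v_k\le C/n .
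\end{equation}
Conditionally on the covariates and labels, Hoeffding's inequality and a union bound give
\[
\max_k|\widehat v_k^\top s^\varepsilon|=O_P(\sqrt{\Lambda/n}).
\]
For the ordinary criterion, \eqref{weights} and the Cauchy--Schwarz inequality give $\max_k|\widehat v_k^\top s^\eta|\le C\rho_\eta=o(n^{-1/2})$. The same bound holds with $\Ah_{SS}^{-1}u$ in place of $\widehat v_k$. This proves (b) and (c) for that criterion.

For the cyclic criterion, $g=(\eta-\eta^\circ)/\rho_\eta$ is admissible and lies in $\mathcal H$. Hence
\[
|\ip{X^*u}{g^*}|=|\ip{(X^*-\widetilde X)u}g|\le C\rho_\psi .
\]
Apply Lemma \ref{bil}(b) in both orders of its arguments, and use \eqref{pop} and $\rho_\psi\le C$. For fixed $2r$-sparse unit vectors $u,v$ and $\log n\le x\le n$, at level $x$,
\begin{equation}\label{two}
\rho_\eta^{-1}|u^\top s^\eta|+|u^\top(\Ah-A^*)v|\le C\bigl(\rho_\psi+T^{3/2}\sqrt{x/n}\bigr).
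\end{equation}
Define $v_k$ like $\widehat v_k$, with $A^*$ in place of $\Ah$. It is deterministic and $2r$-sparse, and $|v_k|\le C$ by \eqref{pop}. Also $v_k^\top A^*_{\cdot S}$ equals $e_k^\top$ for $k\in S$ and $0$ for $k\notin S$. In both cases this gives
\begin{equation}\label{ident}
\widehat v_k^\top s^\eta=v_k^\top s^\eta-v_k^\top(\Ah-A^*)_{\cdot S}\,\Ah_{SS}^{-1}s_S^\eta .
\end{equation}
Put $h=T^{3/2}\{(r+\log n)/n\}^{1/2}$. Apply \eqref{two} to a net in $\R^S$ and to the $v_k$, with $x$ equal to large multiples of $r+\log n$, of $r+\log n+\Lambda$ and of $\log n+\Lambda$, respectively. These values are at most $n$ by (A5). With probability tending to one,
\begin{gather*}
|s_S^\eta|\le C\rho_\eta(\rho_\psi+h),\qquad
\max_k|(\Ah-A^*)_{S\cdot}v_k|\le C\sqrt\Lambda\,(\rho_\psi+h),\\
\max_k|v_k^\top s^\eta|\le C\rho_\eta\bigl(\rho_\psi+T^2\sqrt{\Lambda/n}\bigr).
\end{gather*}
Substituting in \eqref{ident} and using (A5), we find
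\[
\max_k|\widehat v_k^\top s^\eta|\le C\sqrt\Lambda\,\bigl(\rho_\eta\rho_\psi+\rho_\eta T^2n^{-1/2}+\rho_\eta h^2\bigr)=o(\sqrt{\Lambda/n}).
\]
This proves (c). Identity \eqref{ident} also holds for the pair $\Ah_{SS}^{-1}u$ and $(A^*_{SS})^{-1}u$. For this single pair no union bound over $k$ is needed, so the same bounds hold with $1$ in place of $\Lambda$. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{normal}}

Put $v=(A^*_{SS})^{-1}u$ and $\widehat v=\Ah_{SS}^{-1}u$. By Lemma \ref{score}(b),
\[
\sqrt n\,u^\top(\bo_S-\beta_{0S})=\sqrt n\,\nu^{-1}(\Mb\X\widehat v)^\top\varepsilon+o_P(1).
\]
By Lemma \ref{score}(a), $|\widehat v-v|=o_P(1)$, and so
\[
|\Mb\X(\widehat v-v)|^2\le4\nu(\widehat v-v)^\top\Ah(\widehat v-v)=o_P(n).
\]
Lemma \ref{bil}(a) with $x=\sqrt n$ gives $|\Mb\X v-X^*v|^2=o_P(n)$. These vectors depend only on the covariates and labels. Given those, $\varepsilon$ is centered with covariance at most $CI$. We may thus replace $\Mb\X\widehat v$ by $X^*v$ at a cost of $o_P(1)$. Moreover, $\nu/n\to1$, and the sum of $(X_i^*v)^\top\varepsilon_i$ over fold $0$ has variance $O(N)=o(n)$. Hence
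\[
\sqrt n\,u^\top(\bo_S-\beta_{0S})=n^{-1/2}\sum_{i=1}^n(X_i^*v)^\top\varepsilon_i+o_P(1).
\]
The leading term has variance $v^\top\Gamma^*v=\sigma_n^2$. By (A2), this is comparable to $v^\top A^*v=u^\top(A^*_{SS})^{-1}u$, which lies in $[c,1/\kappa]$ by \eqref{pop}.

Finally, $X^*v=f-D\pi_f$ for an admissible $f$. Therefore
\[
E|X_i^*v|^4\le C+CE|D_i\pi_f|^4\le CK .
\]
The Lyapunov ratio with fourth moments is $O(K/n)\to0$, which gives the normal limit. Under the additional condition, the Cauchy--Schwarz inequality yields $|A^*_{SS}-A_{SS}|+|\Gamma^*_{SS}-\Gamma_{SS}|\to0$, and so $|\Omega^*-\Omega|\to0$. \qed

\subsection{Proof of Theorem \ref{oracle}}

By Lemmas \ref{alg} and \ref{score} and by \eqref{signal}, with probability tending to one,
\[
\Ah\succeq0,\qquad\varpi_n\le\kappa/98,\qquad\min_{k\in S}|\bo_k|>2a\lambda,\qquad\nabla_SQ(\bo)=0,\qquad|\nabla Q(\bo)|_\infty\le\lambda/4 .
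\]
The rest of the argument is deterministic. Part (ii) follows the multi-stage analyses of Zhang \cite{TZ} and Fan \emph{et al.} \cite{FLSZ}.

(i) If $|h|_\infty\le a\lambda/2$, the penalty on $S$ is the same at $\bo+h$ as at $\bo$. By \eqref{pen},
\[
Q_{\mathcal P}(\bo+h)-Q_{\mathcal P}(\bo)\ge\tfrac12h^\top\Ah h+\tfrac\lambda4|h_{S^c}|_1 .
\]
This is positive for $h\ne0$, because $\Ah\succeq0$ and $\Ah_{SS}\succ0$.

(ii) Split any $h$ into blocks of $r$ coordinates, in decreasing order of magnitude. The Euclidean norms of the blocks sum to at most $|h|+|h|_1/\sqrt r$. Hence
\begin{equation}\label{re}
|h|_1\le6\sqrt r\,|h|\quad\Longrightarrow\quad h^\top\Ah h\ge(\kappa-49\varpi_n)|h|^2\ge\kappa|h|^2/2 .
\end{equation}
At step $t$, put $\omega_k=p_\lambda'(|\widehat\beta_k^{(t-1)}|)$, $h=\widehat\beta^{(t)}-\bo$ and
\[
J_t=\{k\in S:\omega_k>0\}\cup\{k\notin S:\omega_k<\lambda/2\}.
\]
Then $J_1=S$. Multiplying the subgradient condition for \eqref{lla} by $h$ gives
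\[
h^\top\Ah h\le\sum_{k\in S}\omega_k|h_k|+\sum_{k\notin S}(\lambda/4-\omega_k)|h_k|,
\]
and therefore
\[
h^\top\Ah h+\tfrac\lambda4|h_{(S\cup J_t)^c}|_1\le\lambda|h_{J_t}|_1 .
\]
Suppose that $\#J_t\le r$. Then $|h|_1\le|h_S|_1+5|h_{J_t}|_1\le6\sqrt r|h|$, and \eqref{re} gives
\[
|h|\le2\lambda(\#J_t)^{1/2}/\kappa .
\]
By \eqref{pen} and the lower bound on $|\bo_k|$, every $k\in J_{t+1}$ has $|h_k|>a\lambda/2$. Thus
\[
\#J_{t+1}\le\frac{4|h|^2}{a^2\lambda^2}\le\frac{16\,\#J_t}{a^2\kappa^2}\le\frac{\#J_t}4 .
\]
By induction, $\#J_t\le4^{1-t}r$. For $t>1+\log_4r$ the set $J_t$ is empty, and then $h=0$. \qed

\subsection{Proof of Corollary \ref{cor}}

The density bounds and (A2) make $\|g\|^2$ and $E|g(Z_i)|^2$ comparable to $\int g^2$. Write $g=g_0+\sum_lg_l$ with $\int g_l=0$, so that $\int g^2=g_0^2+\sum_l\int g_l^2$. On $J\asymp K/d_2$ equal intervals, a spline satisfies $\sup g_l^2\le CJ\int g_l^2$. Hence $\sup g^2\le Cd_2J\int g^2$, which proves (A1).

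A function with H\"older norm $L$ of order $s\le1$ is within $CLJ^{-s}$ of a spline in supremum norm \cite[Chapter XII]{dB}. Applying this to each component gives (A4) with $\rho_\eta\le C(\log^3n/n)^\alpha$. If $\gamma>0$, it also gives a bounded $g_u$ that satisfies (A3) with $\rho_\psi\le C(\log^3n/n)^\gamma$. If $\gamma=0$, take $g_u=0$ and $\rho_\psi=C$. Substituting these rates verifies (A5) in both cases; in case (i) we use $r\le n$. \qed

\subsection{Proof of Theorem \ref{lower}}

Fix $0<\epsilon<1/2$ and divide $[0,1]$ into $J=\lceil n/\epsilon\rceil$ equal bins. On each bin, let $\phi$ be a rescaled copy of $y\mapsto\min\{1,2y/\epsilon,2(1-y)/\epsilon\}$, $y\in[0,1]$. Then $\{\phi<1\}$ has measure $\epsilon$. If $\sigma(z)$ is a sign that is constant on each bin, the H\"older norm of order $s$ of $\sigma\phi$ is at most $3(J/\epsilon)^s$. With $c_0=\min(L,1)/3$, put
\[
\tau=t/\sqrt n,\qquad\tau_1=c_0(\epsilon/J)^\gamma,\qquad\tau_2=\tau/\tau_1 .
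\]
We need $\tau_2\le c_0(\epsilon/J)^\alpha$. Since $\epsilon/J\ge\epsilon^2/(2n)$, this holds for $t=c_0^2\epsilon/2$ whenever $\alpha+\gamma\le1/2$. If $\alpha+\gamma<1/2$, it holds for any fixed $t$ and all large $n$. In both cases $\tau\le\tau_2\to0$.

Let $\sigma$ and $\sigma'$ have independent uniform signs on all bins. Let $P_0$ and $P_1$ be the mixtures of the laws of the sample under
\begin{align*}
P_0:&\quad\beta_0=1,&\psi^*&=\tau_1\sigma\phi,&\eta&=-\tau_2\sigma'\phi;\\
P_1:&\quad\beta_0=1+\tau,&\psi^*&=\tau_1\sigma\phi,&\eta&=-\tau_2\sigma\phi .
\end{align*}
All these laws belong to $\mathcal P(\alpha,\gamma)$. Replace $Y$ by $Y-X$. The design points have the same law under both mixtures, and given these points the bins are independent.

Consider a bin with $k\ge1$ points, and let $\phi\in[0,1]^k$ now denote the vector of values there. We take densities, and $L_2$ norms $\|\cdot\|_2$, with respect to independent uniform signs $X_i$ and standard normal $Y_i$. Put $G(m)=\exp(m^\top Y-|m|^2/2)$, and for $\sigma=\pm1$ write
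\[
\prod_{i=1}^k(1+\tau_1\sigma\phi_iX_i)=F^e+\sigma F^o,\qquad G(\tau X-\tau_2\sigma\phi)=G_\tau^e+\sigma G_\tau^o .
\]
The two mixture densities are
\[
L_0=F^eG_0^e\ge(2/3)^ke^{-k/2},\qquad L_1=F^eG_\tau^e+F^oG_\tau^o .
\]
For $|m|_\infty\le1$, the derivative of $G$ in direction $h$ has squared norm
\[
e^{|m|^2}\{|h|^2+(m^\top h)^2\}\le C^k|h|^2 .
\]
Consequently $\|G_\tau^e-G_0^e\|_2\le C^k\tau$ and $\|G_\tau^o\|_2\le C^k\tau_2$. Also $|F^e|\le C^k$ and $|F^o|\le C^k\tau_1$. Since $\tau_1\tau_2=\tau$, the chi-squared divergence of the bin is at most $C^k\tau^2$.

For $k=1$ we need more. Here $F^e=1$ and $F^o=\tau_1\phi X$. The derivative of $G(m)-1-mY$ has $L_2$ norm at most $C|m|$. So, with remainders measured in $L_2$,
\[
G_\tau^e-G_0^e=\tau XY+O(\tau\tau_2),\qquad G_\tau^o=-\tau_2\phi Y+O(\tau_2^2).
\]
Thus $L_1-L_0=\tau(1-\phi^2)XY+O(\tau\tau_2)$, and the divergence is at most $C\tau^2(1\{\phi<1\}+\tau_2^2)$.

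A bin contains exactly $k$ points with probability at most $(n/J)^k/k!$. Kullback--Leibler divergence is additive over the bins and is bounded by chi-squared divergence. Hence
\[
\mathrm{KL}(P_1,P_0)\le C\tau^2\Bigl\{n(\epsilon+\tau_2^2)+J\sum_{k\ge2}\frac{(Cn/J)^k}{k!}\Bigr\}\le Ct^2(\epsilon+\tau_2^2),
\]
with $C$ independent of $t$ and $\epsilon$. By Pinsker's inequality,
\[
\limsup_{n\to\infty}\mathrm{TV}(P_0,P_1)\le Ct\sqrt\epsilon .
\]

Suppose that $\widehat\beta$ were uniformly asymptotically normal as in the theorem, and take $t=c_0^2\epsilon/2$. With $\Phi$ the standard normal distribution function,
\[
P_0(\widehat\beta>1)\to1/2,\qquad P_1(\widehat\beta>1)\ge\Phi(t/\bar\sigma)-o(1).
\]
This forces $\Phi(t/\bar\sigma)-1/2\le Ct\sqrt\epsilon$, which is false for small $\epsilon$.

If $\alpha+\gamma<1/2$, fix any $t>0$. The test $1\{\widehat\beta>1+\tau/2\}$ shows that
\[
\sup_PP\bigl(\sqrt n|\widehat\beta-\beta_0|\ge t/2\bigr)\ge\{1-\mathrm{TV}(P_0,P_1)\}/2 .
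\]
Let $n\to\infty$ and then $\epsilon\to0$. \qed

\end{document}
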